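\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Prb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textbf{Optimal Bias and Convergence Time of the 3-Majority Dynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{3-majority dynamics}, each of $n$ nodes repeatedly samples three random nodes and adopts the majority color among them. Let $c_1\ge\dots\ge c_k$ be the initial color sizes and let $s=c_1-c_2$ be the \emph{bias}. We determine the bias that the dynamics needs and the time that it takes, for any number $k$ of colors.

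\smallskip
We prove that the plurality color wins with probability $1-O(e^{-\Omega(s^2/n)})$ whenever $s\ge(1+\eps)\sqrt{n\log(n/c_1)}$, and that $1+\eps$ cannot be replaced by $1-\eps$. We then give an explicit formula for the convergence time of every initial configuration, biased or not, which is tight up to a constant factor. The previous bounds were tight up to polylogarithmic factors.

\smallskip
In particular, the worst-case convergence time is $\Theta(\sqrt{n/\log n})$, where the best upper bound was $O(\sqrt n\log^2n)$. For most values of $c_1$ we also find the leading constant: from $n$ distinct colors, the process takes $(\kappa+o(1))\sqrt{n/\log n}$ rounds, with $\kappa\approx3.32$.
\end{abstract}

\section{Introduction}

Consider a clique of $n$ anonymous nodes, each holding a color from $[k]$. The \emph{Plurality Consensus} problem asks the nodes to agree on the color that is initially the most frequent. We write $\bc=(c_1,\dots,c_k)$ for the initial color sizes in nonincreasing order, $s=c_1-c_2$ for the \emph{bias}, and $\lambda=n/c_1$. Note that $\lambda\le k$.

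Becchetti, Clementi, Natale, Pasquale, Silvestri and Trevisan~\cite{BCNPST} analyzed the \emph{3-majority dynamics} for this problem. Their main theorem states that, if $\lambda<n^{1/3}$ and $s\ge24\sqrt{2\lambda n\log n}$, then the plurality color wins within $O(\lambda\log n)$ rounds w.h.p.\footnote{\emph{With high probability} (w.h.p.) means with probability $1-O(n^{-c})$ for some constant $c>0$. Logarithms are natural.} Later work~\cite{SS25,DA26,DRSSV26} obtained the same time bound for all $\lambda$ under the weaker condition $s\ge C\sqrt{n\log n}$, with $C$ a large constant. Without any bias, the convergence time $\tau$ is known to satisfy, w.h.p.,
\[
\Omega\big(\min\{\lambda,\sqrt{n/\log n}\}\big)\le\tau\le O\big(\min\{\lambda\log n,\ \sqrt n\log^2n\}\big)
\]
(see~\cite{SS25,DA26}). The two sides differ by a factor between $\log n$ and $\log^{5/2}n$.

\medskip\noindent
\textbf{Our contribution.}
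We first find the exact bias threshold. For every fixed $\eps>0$, if
\[
s\ge(1+\eps)\sqrt{n\log\lambda},
\]
then the plurality color loses with probability $O(e^{-\Omega(s^2/n)})$. On the other hand, for every growing $k\le\sqrt n/\log n$, there are configurations with $\lambda\sim k$ and $s\ge(1-\eps)\sqrt{n\log k}$ from which it loses with probability $1-o(1)$. Hence, for growing $k$, the worst-case threshold is $\sqrt{n\log\min\{k,\sqrt n\}}$, including the constant.

We then close the gap on the convergence time. For a configuration that is not monochromatic, let
\[
\Psi=\sum_{i=2}^k\log\frac{c_1+\sqrt{n\log n}}{c_1-c_i+\sqrt{n\log n}},
\qquad
L=\log\Big(2+\frac{\log n}{\log(2n/(n-c_1))}\Big).
\]
The term $L=O(\log\log n)$ accounts for the last few rounds. We prove that, from \emph{every} such configuration,
\[
\tau=\Theta(\Psi+L)\quad\text{w.h.p.}
\]
It follows that the worst case over $k$-color configurations is $\Theta\big(k\log(1+\sqrt{n/\log n}/k)\big)$ for all $2\le k\le n$.

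Our analysis also gives the leading constant in two ranges. If $\sqrt{n\log n}\ll c_1\le n^{1-\eta}$ for a fixed $\eta>0$, then $\tau=(1+o(1))\Psi$ w.h.p. For instance, when $c_1=n^{3/4}$, the time is asymptotic to $n^{1/4}$ if the other colors are singletons and to $\frac14n^{1/4}\log n$ if all colors are tied. If instead $c_1\ll\sqrt{n\log n}$, the initial configuration no longer matters: with probability $1-o(1)$,
\[
\tau=(\kappa+o(1))\sqrt{\frac n{\log n}},\qquad\text{where}\quad
\kappa=\sqrt{I^3/2}\approx3.32,\quad I=\int_0^\infty\frac{dX}{\sqrt{X^4+X}}=\frac{\Gamma(1/6)\Gamma(1/3)}{3\sqrt\pi}.
\]

The main tool is a \emph{barrier}, a fictitious color that grows like a real one but is not subject to sampling noise. Colors are repelled from the barrier on both sides, and this decides the winner. Moreover, the relative distance of a color from the barrier grows at a rate equal to the density of that color. Since a relative distance is at most $1$, this bounds the density of each losing color summed over all rounds. Adding these bounds over the colors gives $\Psi$.

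\medskip\noindent
\textbf{Related work.}
For two colors, the $O(\log n)$ bound goes back to Doerr et al.~\cite{DGMSS11}, and Becker and Panagiotou~\cite{BP26} recently proved limit laws. For many colors and no bias, successive improvements~\cite{BCNPT16,BCEKMN17,GL18}, and the asynchronous analysis in~\cite{CMRSS25}, led to the $\widetilde\Theta(\min\{k,\sqrt n\})$ bound of Shimizu and Shiraga~\cite{SS25}.

The closest results to ours are those of D'Archivio~\cite{DA26}, who showed that $c_1$ determines $\tau$ up to polylogarithmic factors, and those of d'Amore, Rybicki, Shimizu, Shiraga and Vacus~\cite{DRSSV26}, who extended this to larger samples (see also~\cite{DGGN26}).

We borrow several ideas. Freedman's inequality was applied over many rounds in~\cite{CMRSS25,SS25}. Dividing a gap by the product of its growth factors so that variances telescope, and grouping small colors into blocks, both appear in~\cite[Lemmas 6.1 and 5.4]{DA26}. The comparison with the voter model through majorization is due to Berenbrink et al.~\cite{BCEKMN17}. The proof of Lemma~\ref{lem:lucky} adapts the tilting and truncated second moment method that is standard for branching random walks. Finally, once few colors matter, we finish with a theorem of~\cite{SS25}.

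\medskip\noindent
\textbf{Roadmap.}
Section~\ref{sec:pre} introduces the barrier. Sections~\ref{sec:ub} and~\ref{sec:lb} prove the upper and lower bounds, and Section~\ref{sec:open} lists what remains open. The results that we quote are stated in the appendix.

\section{Preliminaries}\label{sec:pre}

The 3-majority protocol is the following.
\begin{quote}
\emph{In each round, all nodes simultaneously sample three nodes, independently and uniformly. A node adopts the color that appears at least twice in its sample, or the first sampled color if there is none.}
\end{quote}
We assume that $2\le k\le n$, that $c_1<n$, and, in asymptotic statements, that $n$ is large. Colors may be empty, and they keep their initial labels. The first round $\tau$ in which the configuration is monochromatic is almost surely finite, and the surviving color \emph{wins}.

Let $\F_t$ be the history up to round $t$, let $x_{i,t}$ be the fraction of nodes with color $i$ (its \emph{density}), and let $x_i=x_{i,0}$. We set
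\[
\sigma=\sqrt{(\log n)/n},\qquad M_t=\max_ix_{i,t},\qquad\gamma_t=\sum_ix_{i,t}^2\le M_t.
\]
By~\cite[Lemma 2.1]{BCNPST}, given $\F_t$, the nodes choose their next colors independently, and color $i$ has probability
\[
p_{i,t}=x_{i,t}(1+x_{i,t}-\gamma_t).
\]
For a set $S$ of colors, $x_S$, $x_{S,t}$ and $p_{S,t}$ denote the sums over $S$. The noise $\xi_{S,t}=x_{S,t+1}-p_{S,t}$ has conditional variance $\nu_{S,t}/n$, where $\nu_{S,t}=p_{S,t}(1-p_{S,t})$. Omitting $t$, we have
\begin{equation}\label{eq:basic}
p_S\le x_S(1+x_S-\gamma),\qquad\nu_S\le x_S.
\end{equation}
The second bound is clear if $p_S\le x_S$, and otherwise $\nu_S\le x_S(1+x_S)(1-x_S)$.

\begin{lemma}[discounted noise]\label{lem:noise}
Let the sets $S_t$ and the numbers $a_t\ge0$ be $\F_t$-measurable, with $\nu_{S_t,t}\le\beta a_t$ for a constant $\beta$. Let $\Pi_t=\prod_{u<t}(1+a_u)$ and $N_t=\sum_{u<t}\xi_{S_u,u}/\Pi_{u+1}$. Then $\sum_u\nu_{S_u,u}/\Pi_{u+1}^2\le\beta/2$ and, for $d>0$ and either sign,
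\[
\Prb\Big(\sup_t\,\pm N_t\ge d\Big)\le\exp\Big(-\frac{nd^2}{\beta+d}\Big).
\]
\end{lemma}
\begin{proof}
The first claim follows by summing $2a_u/\Pi_{u+1}^2\le\Pi_u^{-2}-\Pi_{u+1}^{-2}$. If we reveal the nodes one at a time, $N$ becomes a martingale with increments at most $1/n$ in absolute value and total conditional variance at most $\beta/(2n)$. Now apply Theorem~\ref{thm:freedman}.
\end{proof}

The \emph{barrier} started at $y_0>0$ is the nondecreasing sequence
\[
y_{t+1}=y_t(1+h_t),\qquad h_t=(y_t-\gamma_t)_+.
\]
For a fixed set $S$, we write $\Pi_{S,t}$ and $N_{S,t}$ for the processes of Lemma~\ref{lem:noise} with $S_t=S$ and $a_t=x_{S,t}+h_t$. By~\eqref{eq:basic}, that lemma applies with $\beta=1$. Observe that
\begin{equation}\label{eq:ratio}
\frac{y_0\,\Pi_{S,t}}{y_t}=\prod_{u<t}\Big(1+\frac{x_{S,u}}{1+h_u}\Big),
\qquad
\frac1{y_t}-\frac1{y_{t+1}}\le\frac{h_t}{y_t}\le1.
\end{equation}

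\begin{lemma}[distance from the barrier]\label{lem:barrier}
For every set $S$, color $i$ and round $t$,
\begin{align}
y_t-x_{S,t}&\ge\Pi_{S,t}\,(y_0-x_S-N_{S,t}),\label{eq:below}\\
y_t-x_{i,t}&\le\Pi_{i,t}\,\Big(y_0-x_i-N_{i,t}+\max_{u<t}(\gamma_u-y_u)_+\Big).\label{eq:above}
\end{align}
\end{lemma}
\begin{proof}
Since $\gamma=y-h+(\gamma-y)_+$, for every $x$ we have
\begin{equation}\label{eq:identity}
y(1+h)-x(1+x-\gamma)=(y-x)(1+x+h)+x(\gamma-y)_+.
\end{equation}
By~\eqref{eq:basic}, $y_{u+1}-x_{S,u+1}\ge(1+a_u)(y_u-x_{S,u})+x_{S,u}(\gamma_u-y_u)_+-\xi_{S,u}$, with equality if $S$ is a single color. Divide by $\Pi_{S,u+1}$ and sum over $u<t$. For~\eqref{eq:above}, also use $\sum_ux_{i,u}/\Pi_{i,u+1}\le\sum_u(\Pi_{i,u}^{-1}-\Pi_{i,u+1}^{-1})\le1$.
\end{proof}

We form the \emph{blocks of level} $\rho\le1$ by starting from the single colors $2,\dots,k$ and merging two parts as long as their union has initial density at most $\rho$. Each block is a single color or has density at most $\rho$. At most one block has density $\rho/2$ or less, so there are at most $3/\rho$ blocks. Given a barrier, and a level when blocks are used, let $\mathcal E$ be the event that $\sup_t|N_{S,t}|\le2\sigma$ for all blocks and all single colors $S$. By Lemma~\ref{lem:noise}, $\Prb(\mathcal E)\ge1-n^{-2}$.

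Finally, for $0\le u\le x_1$ we define
\[
\psi(u)=\log\frac{x_1+\sigma}{x_1-u+\sigma},\qquad g(u)=\frac{\sigma}{x_1-u+\sigma},
\]
so that $\Psi=\sum_{i\ge2}\psi(x_i)$. When $x_1\ge100\sigma$, we set $\delta=1/\log(x_1/\sigma)$, which lies in $[1/\log n,1/4]$.

\begin{lemma}[size of $\Psi$]\label{lem:psi}
We have $\frac u{x_1+\sigma}\le\psi(u)\le\frac u{x_1-u+\sigma}$ and
\[
\frac{1-x_1}{x_1+\sigma}\le\Psi\le\lambda\log\Big(1+\frac1{\lambda\sigma}\Big)\le\frac1\sigma.
\]
If $x_1\ge100\sigma$, then $\lambda\le2\Psi+1$ and $g(u)\le8\delta^2+2\delta\psi(u)$.
\end{lemma}
\begin{proof}
The bounds on $\psi$ are standard, and convexity gives $\psi(u)\le u\psi(x_1)/x_1$. Summing over the colors gives the bounds on $\Psi$ and $\lambda$. If $g(u)\le\sqrt{\sigma/x_1}=e^{-1/(2\delta)}$, then $g(u)\le8\delta^2$. Otherwise $\psi(u)\ge\log(g(u)x_1/\sigma)\ge1/(2\delta)$, and so $g(u)\le1\le2\delta\psi(u)$.
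\end{proof}

\section{Upper bounds for 3-majority}\label{sec:ub}

This section proves two theorems, one on the winner and one on the time.

\begin{theorem}[the winner]\label{thm:winner}
Let $0<\eps\le1$. If $s\ge(1+\eps)\sqrt{n\log\lambda}$, then the plurality color wins with probability at least
\[
1-\frac{70}\eps\exp\Big(-\frac{\eps^2s^2}{576\,n}\Big).
\]
\end{theorem}

\begin{theorem}[the convergence time]\label{thm:ub}
The following hold.
\begin{enumerate}
\item[(a)] From every configuration, $\tau=O(\Psi+L)$ w.h.p.
\item[(b)] Fix $\eta>0$. If $100\sqrt{n\log n}\le c_1\le n^{1-\eta}$, then $\tau\le(1+O(\delta))\Psi$ w.h.p., with constants depending on $\eta$.
\item[(c)] Fix $\eps>0$. If $c_1=o(\sqrt{n\log n})$, then $\tau\le(\kappa+\eps)\sqrt{n/\log n}$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

Two corollaries remove the dependence on the configuration. For the first, note that its hypothesis gives $c_1\ge s\ge\sqrt n$, and so $\lambda\le\sqrt n$. The second follows from Lemma~\ref{lem:psi}, since $\lambda\le k$ and $\lambda\log(1+1/(\lambda\sigma))$ increases with $\lambda$.

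\begin{cor}
Fix $\eps>0$. For any $k$, if $s\ge(1+\eps)\sqrt{\frac12n\log n}$, then the plurality color wins within $O(\Psi+L)$ rounds w.h.p.
\end{cor}

\begin{cor}\label{cor:k}
From every $k$-color configuration, $\tau=O\big(k\log(1+\sqrt{n/\log n}/k)\big)$ w.h.p. In particular, $\tau=O(\sqrt{n/\log n})$ w.h.p.
\end{cor}

Lemma~\ref{lem:barrier} keeps the trailing colors below the barrier. Theorem~\ref{thm:winner} needs only one more fact, namely that the largest color stays above it.

\begin{lemma}[the leader stays ahead]\label{lem:leader}
Let $\zeta$ be the first round $t$ in which the colors with $x_{i,t}<y_t$ have total density less than $(1-M_t)/4$. If $M_0\ge y_0+d$ with $d>0$, then with probability at least $1-e^{-nd^2/9}$ we have $M_t>y_t$ for all $t\le\zeta$.
\end{lemma}
\begin{proof}
Suppose that $t<\zeta$ and $M_t>y_t$. Let $i$ be a largest color in round $t$, and let $a_t=M_t(1-M_t)/4$. We claim that
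\[
p_{i,t}-y_{t+1}\ge(1+a_t)(M_t-y_t).
\]
If $\gamma_t\le y_t$, this follows from~\eqref{eq:identity}. Otherwise $y_{t+1}=y_t$, and it follows from $p_{i,t}-M_t=M_t\sum_lx_{l,t}(M_t-x_{l,t})\ge a_t(M_t-y_t)$.

Since $M_t\le p_{i,t}\le2M_t$, we also have $\nu_{i,t}\le8a_t$. Apply Lemma~\ref{lem:noise} with $\beta=8$ and $S_t=\{i\}$, taking $S_t=\emptyset$ from the first round in which $t=\zeta$ or $M_t\le y_t$. Up to and including that round, $M_t-y_t\ge\Pi_t(d+N_t)$. This is positive unless $\inf_tN_t\le-d$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:winner}.}
Let $b=s/n$. Start the barrier at $y_0=x_1-\eps b/8$ and take the blocks of level $\eps x_1/8$. There are at most $24\lambda/\eps$ blocks, and each satisfies $y_0-x_S\ge(1-\eps/4)b$. Put $A=nb^2/(1+b)\ge s^2/(2n)$. By~\eqref{eq:below} and Lemma~\ref{lem:noise}, a given block ever reaches the barrier with probability at most $e^{-(1-\eps/4)^2A}$. Since $b\log\lambda\le(\log\lambda)/\lambda\le1$, the hypothesis gives
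\[
\log\lambda\le1+\frac{\log\lambda}{1+b}\le1+\frac A{(1+\eps)^2}\le1+(1-\eps/2)^2A.
\]
So all blocks stay below the barrier forever, except with probability $(24e/\eps)e^{-\eps A/4}$. The conclusion of Lemma~\ref{lem:leader} fails with probability at most $e^{-\eps^2s^2/(576n)}$.

Suppose that neither failure occurs. In every round, the density below the barrier is at least $1-x_{1,t}\ge1-M_t$, so $\zeta=\infty$. Hence some color is always above the barrier, and it can only be color $1$. This color never disappears, so it wins. \qed

\medskip
For Theorem~\ref{thm:ub} we need four more lemmas. The first bounds the time during which the colors below the barrier can survive. Assume $x_1\ge100\sigma$ and take the blocks of level $\delta x_1$. Let $d\le\sigma$ be a fixed positive multiple of $\sigma$, and let $|y_0-x_1|\le\sigma$. We call a block $S$ \emph{tame} if
\[
y_0-x_S\ge d\qquad\text{and}\qquad\sup_tN_{S,t}\le\min\{2\sigma,\ (y_0-x_S)/2\}.
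\]
On $\mathcal E$, all blocks with $x_S\le x_1-5\sigma$ are tame. This includes all blocks with more than one color.

\begin{lemma}[total density of the losers]\label{lem:occ}
Tame blocks stay below the barrier forever. If $y_u\le\bar y$ for all $u<t$, then
\[
\sum_{u<t}\ \sum_{S\text{ tame}}x_{S,u}\le(1+2\bar y)\big((1+O(\delta))\Psi+O(1)\big),
\]
where the constants depend only on $d/\sigma$.
\end{lemma}
\begin{proof}
Let $S$ be tame and let $D=y_0-x_S-N_{S,t}\ge(y_0-x_S)/2$. The first claim follows from~\eqref{eq:below}, which also gives $\Pi_{S,t}D\le y_t$. Since $\log(1+\frac x{1+h})\ge\frac x{1+h+x}$ and $x_{S,u},h_u\le y_u$, the identity in~\eqref{eq:ratio} yields
\[
\frac1{1+2\bar y}\sum_{u<t}x_{S,u}\le\log\frac{y_0}D\le\psi(x_S)+\log\frac{x_1-x_S+\sigma}D\le\psi(x_S)+O(g(x_S)).
\]
The last step uses $x_1-x_S+\sigma\le D+4\sigma$ and $x_1-x_S+\sigma\le2(1+2\sigma/d)D$.

We now sum over the at most $3\lambda/\delta$ blocks, using Lemma~\ref{lem:psi}. A block with several colors has $x_S\le\delta x_1$, so $\psi(x_S)\le(1-\delta)^{-1}\sum_{i\in S}\psi(x_i)$. Hence $\sum_S\psi(x_S)\le\Psi/(1-\delta)$, and $\sum_Sg(x_S)\le24\delta\lambda+2\delta\Psi/(1-\delta)=O(\delta\Psi+1)$.
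\end{proof}

When many colors are nearly tied, the noise has to create a leader. The next lemma shows that, among $j$ colors, one receives any prescribed extra drift whose entropy cost is less than $\log j$.

\begin{lemma}[a lucky color]\label{lem:lucky}
Fix $0<\alpha\le1/2$ and $B\ge1$. There is $c>0$ such that the following holds for all large $j$. Let $J$ be a set of $j$ colors, let $T$ be a fixed round, and let $\omega=\sqrt{(\log j)/n}$. Let $b_{i,u}\in[0,B\omega]$ and $w_{i,u}\in[0,1]$ be $\F_u$-measurable, and suppose that every $i\in J$ always satisfies
\[
\frac n2\sum_{u<T}b_{i,u}^2\nu_{i,u}\le(1-\alpha)\log j,\qquad\sum_{u<T}w_{i,u}^2\nu_{i,u}\le B.
\]
Then, with probability at least $1-j^{-c}$, some $i\in J$ satisfies
\begin{equation}\label{eq:lucky}
\Big|\sum_{u<t}w_{i,u}(\xi_{i,u}-b_{i,u}\nu_{i,u})\Big|\le\alpha\omega\qquad\text{for all }t\le T.
\end{equation}
\end{lemma}
We call the first sum in the hypothesis, including the factor $n/2$, the \emph{cost} of color $i$.
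\begin{proof}
Since $j\le n$, we have $\omega\to0$ as $j\to\infty$. Reveal the nodes one at a time. For $i\in J$, let $W_i$ be the martingale that starts at $1$ and, at each node of round $u+1$, is multiplied by
\[
R_i=\frac{e^{b\chi}}{1-p+pe^b}.
\]
Here $b=b_{i,u}$, $p=p_{i,u}$, $\nu=\nu_{i,u}$, and $\chi$ indicates that the node takes color $i$. Conditionally on the past, $R_i$ has mean $1$ and variance at most $2b^2\nu$, and $\log\E R_i^r=(1+o(1))r(r-1)b^2\nu/2$ for fixed $r>1$. The factors of distinct colors have nonpositive covariance, because a node takes only one color. Let $W_i^*$ be the final value.

\emph{No $W_i$ becomes too large.} Let $r=1+\alpha/2$ and $H=j^{1-\alpha^2/8}$. Dividing $W_i^r$ by the product of the conditional means of its factors gives a martingale, and this product is at most $j^{r(r-1)(1-\alpha)+o(1)}$. By the maximal inequality, some $W_i$ ever exceeds $H$ with probability at most
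\[
j^{1+r(r-1)(1-\alpha)+o(1)}H^{-r}\le j^{-\alpha^2/16+o(1)}.
\]

\emph{The sum stays large.} Stop the martingale $\sum_iW_i$ when some $W_i$ exceeds $H$. The variance of its final value is at most
\[
2H\sum_i\E\sum_{\text{steps}}W_i\,b^2\nu=2H\sum_i\E\Big[W_i^*\sum_{\text{steps}}b^2\nu\Big]\le4Hj\log j,
\]
where $W_i$ is evaluated before each step. By Chebyshev's inequality and the previous paragraph, $\sum_iW_i^*\ge j/2$ with probability $1-j^{-\Omega(1)}$.

\emph{Colors that violate~\eqref{eq:lucky} contribute little.} Let $\mathbf Q_i$ be the law with density $W_i^*$. Under $\mathbf Q_i$, a node takes color $i$ with probability $pe^b/(1-p+pe^b)=p+(1+O(b))b\nu$, and this indicator has variance at most $2\nu$. By Cauchy--Schwarz, $\sum_uw_{i,u}b_{i,u}\nu_{i,u}=O(\omega)$. So the sum in~\eqref{eq:lucky} is within $O(\omega^2)$ of a $\mathbf Q_i$-martingale with total conditional variance at most $2B/n$. By Theorem~\ref{thm:freedman}, $i$ violates~\eqref{eq:lucky} with $\mathbf Q_i$-probability at most $2j^{-\alpha^2/(20B)}$.

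The sum of $W_i^*$ over the violating colors thus has mean at most $2j^{1-\alpha^2/(20B)}$, and it is less than $j/2$ with probability $1-j^{-\Omega(1)}$. Therefore some color does not violate~\eqref{eq:lucky}.
\end{proof}

We record one special case. Given a barrier, let $V_{i,T}=\sum_{u<T}\nu_{i,u}/\Pi_{i,u+1}^2$, which is at most $1/2$ by Lemma~\ref{lem:noise}. Take $w_{i,u}=1/\Pi_{i,u+1}$ and $b_{i,u}=2\sqrt{1-\alpha}\,\omega\,w_{i,u}$. Then, with probability at least $1-j^{-c}$,
\begin{equation}\label{eq:lucky2}
N_{i,T}\ge2(V_{i,T}-\alpha)\,\omega\qquad\text{for some }i\in J.
\end{equation}

The third lemma deals with configurations in which all colors are small.

\begin{lemma}[from small colors to large ones]\label{lem:voter}
For every $0<\eps\le1/10$ there is $\beta>0$ such that, from any configuration and for any $n^{1/3}\le t\le\sqrt n$, w.h.p.
\[
\sum_i(nx_{i,t}-\beta t\log n)_+\ge n^{1-\eps}.
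\]
\end{lemma}
\begin{proof}
Add empty colors so that $k=n$. In the \emph{voter model}, every node copies one random node. Let $P$ and $Q$ be the transition operators of 3-majority and of the voter model. The vector $(p_i)$ is ordered like $(x_i)$, and $p_i-x_i=x_i(x_i-\gamma)$ changes sign at most once along this order. Hence $(p_i)$ majorizes $(x_i)$. By Theorem~\ref{thm:multi}(i), for every Schur-convex $\phi$ we have $P\phi\ge Q\phi$, and $Q\phi$ is Schur-convex. By induction,
\[
P^t\phi(\bc)\ge Q^t\phi(\bc)\ge Q^t\phi(1,\dots,1).
\]
The indicator of our event is Schur-convex, so it suffices to treat the voter model started from $n$ distinct colors.

Let $Y_t$ be the size of one color. Then $Y_0=1$ and $Y_{t+1}\sim\mathrm{Bin}(n,Y_t/n)$. Let $\mu_r(t)=\E Y_t^r$ and $q=\lfloor(\eps/6)\log n\rfloor$. In terms of falling factorials, $Y^r\ge(Y)_r+\binom r2(Y)_{r-1}$. So, for $2\le r\le q$,
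\[
\mu_r(t+1)\ge(1-q^2/n)\Big(\mu_r(t)+\tbinom r2\mu_{r-1}(t)\Big).
\]
Since $\mu_1\equiv1$, induction gives $\mu_r(t)\ge(1-q^2/n)^t\binom t{r-1}r!(r-1)!/2^{r-1}$. For $t$ in our range, this implies $\mu_q(t)\ge q!\,(t/4)^{q-1}$.

In the other direction, $\E e^{\theta Y_{u+1}}\le\E e^{(e^\theta-1)Y_u}\le\E e^{\theta Y_u/(1-\theta)}$ for $0<\theta<1$. Iterating gives $\E e^{Y_t/(2t)}\le e^{1/t}$, and hence $\mu_{2q}(t)\le(2q)!\,(2t)^{2q}\cdot2/t$. By the Paley--Zygmund inequality,
\[
\Prb\big(Y_t^q\ge\mu_q(t)/2\big)\ge\frac{\mu_q(t)^2}{4\mu_{2q}(t)}\ge\frac2t\,256^{-q}\ge\frac{2n^{-\eps}}t.
\]
Moreover, $(\mu_q(t)/2)^{1/q}\ge\frac{qt}{4e}\,t^{-1/q}\ge2\beta t\log n$ for some $\beta=\beta(\eps)>0$.

Increasing functions of the sizes of two distinct colors are negatively correlated. This follows by induction on $t$ from Theorem~\ref{thm:multi}(ii), since $y\mapsto\E f(\mathrm{Bin}(n,y/n))$ is nondecreasing whenever $f$ is. By Chebyshev's inequality, w.h.p.\ at least $n^{1-\eps}/t$ colors have size at least $2\beta t\log n$. Each of them contributes at least $t$ to the sum.
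\end{proof}

The last lemma covers the end of the process.

\begin{lemma}[the last rounds]\label{lem:last}
If $x_1\ge3/4$, then $\tau=O(L)$ w.h.p.
\end{lemma}
\begin{proof}
Let $z_t=1-x_{1,t}$. A node misses color $1$ only if two of its samples do, which has probability at most $3z_t^2$. By the Chernoff bound, $z_{t+1}\le\frac72\max\{z_t,n^{-1/3}\}^2$ except with probability $e^{-\Omega(n^{1/3})}$. So w.h.p.\ $\frac72z_t\le(\frac72z_0)^{2^t}$ until $z_t\le n^{-1/3}$. As $\frac72z_0\le\frac78$, this takes $O(L)$ rounds. One round later, $z_t\le\frac72n^{-2/3}$. In the following round, the expected number of nodes without color $1$ is $O(n^{-1/3})$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:ub}(b).}
Let $d=10^{-5}\sqrt\eta\,\sigma$ and $J=\{i:x_i>x_1-2d\}$. Start the barrier at
\[
y_0=x_1-d\quad\text{if }|J|\le n^{\eta/2},\qquad y_0=x_1+d\quad\text{if }|J|>n^{\eta/2}.
\]
Let $t_0$ be the first round with $M_t\ge y_t+d$, and let $T=\lfloor1/(2y_0)\rfloor$. By~\eqref{eq:ratio}, $y_t\le2y_0=o(1)$ for $t\le T$.

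\emph{Some color gets ahead of the barrier.} We claim that $t_0\le T$ w.h.p. In the first case $t_0=0$. In the second, suppose that $\mathcal E$ holds and $t_0>T$. For $u\le T$ we then have $\gamma_u\le M_u<y_u+d\le3y_0$, and so $\Pi_{i,u}\le e^{5y_0T}\le13$. For $i\in J$, \eqref{eq:above} gives
\begin{equation}\label{eq:cross}
y_u-x_{i,u}\le\Pi_{i,u}(4d-N_{i,u})\le39\sigma.
\end{equation}
Thus $x_{i,u}\ge y_0/2$ and $\nu_{i,u}\ge y_0/4$, so $V_{i,T}\ge Ty_0/676\ge1/2000$. By~\eqref{eq:lucky2} with $\alpha=1/4000$, w.h.p.\ some $i\in J$ has $N_{i,T}\ge\sqrt{\eta/2}\,\sigma/2000\ge5d$. Then~\eqref{eq:cross} gives $x_{i,T}\ge y_T+d$, contradicting $t_0>T$.

\emph{Few colors are not tame.} Let $U$ consist of color $1$ and the colors of the blocks that are not tame. On $\mathcal E$, these blocks are single colors. Apart from the colors of $J$ in the first case, every block has $y_0-x_S\ge d$, so it is tame if $\sup_tN_{S,t}\le d/2$. This fails with probability at most $e^{-nd^2/5}=n^{-\Omega(1)}$. There are at most $3\lambda\log n$ blocks and $\lambda\ge n^\eta$, so Markov's inequality gives $|U|\le\lambda/\log^4n$ w.h.p.

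\emph{The tame colors lose their mass.} Let $t^*$ be the first round with $\gamma_t\ge(\log^2n)/\lambda$. For $t<t^*$,
\[
M_t\le x_{U,t}\vee\sqrt{\gamma_t}\le\sqrt{|U|\gamma_t}\le1/\log n,
\]
where $\vee$ denotes the maximum. So the tame blocks, which lie below the barrier, have total density at least $1-1/\log n$ before round $t^*$. By Lemma~\ref{lem:leader} applied from round $t_0$, w.h.p.\ $y_t\le\max\{2y_0,M_t\}\le1/\log n$ for all $t<t^*$. Lemma~\ref{lem:occ} now gives
\[
\Big(1-\frac1{\log n}\Big)t^*\le\Big(1+\frac2{\log n}\Big)\big((1+O(\delta))\Psi+O(1)\big).
\]
Finally, $\gamma_{t^*}\ge100\sigma\log^2n$, so Theorem~\ref{thm:ss} applies at round $t^*$. It gives consensus within $O(\lambda/\log n)$ more rounds w.h.p. Since $\delta\ge1/\log n$ and $n^\eta\le\lambda\le2\Psi+1$, we obtain $\tau\le(1+O(\delta))\Psi$. \qed

\paragraph{Proof of Theorem~\ref{thm:ub}(a).}
Lemma~\ref{lem:last} covers $x_1\ge3/4$, and part (b) covers $100\sigma\le x_1\le n^{-1/4}$. Two cases remain.

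\emph{Case $n^{-1/4}<x_1<3/4$.} Take $d=\sigma$, $y_0=x_1-\sigma$ and $J=\{i:x_i>x_1-5\sigma\}$. On $\mathcal E$, all colors outside $J$ lie in tame blocks. Let $t^*$ be the first round with $x_{J,t}\ge3/4$. Before that round, the density below the barrier exceeds $1/4$, so w.h.p.\ $y_t<M_t\le1$ by Lemma~\ref{lem:leader}. Lemma~\ref{lem:occ} then gives $t^*=O(\Psi+1)$.

If $J=\{1\}$, Lemma~\ref{lem:last} finishes in $O(\log\log n)=O(L)$ rounds. Otherwise, $\gamma_{t^*}\ge9/(16|J|)$ and $|J|\le2n^{1/4}$, so Theorem~\ref{thm:ss} finishes in $O(|J|\log n)$ rounds. This is $O(\Psi)$, because each color of $J\setminus\{1\}$ contributes at least $\log(x_1/(6\sigma))=\Omega(\log n)$ to $\Psi$.

\emph{Case $x_1<100\sigma$.} Apply Lemma~\ref{lem:voter} with $\eps=1/10$ and $t=\lceil100/(\beta\sigma)\rceil$. Since $\log n=n\sigma^2$, w.h.p.\ $M_t\ge100\sigma$. By the other cases and Lemma~\ref{lem:psi}, the process ends within $O(1/\sigma)$ more rounds w.h.p. The same lemma shows that the initial configuration has $\Psi=\Omega(1/\sigma)$. \qed

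\paragraph{Proof of Theorem~\ref{thm:ub}(c).}
We use the functions $G$ and $f$ of Lemma~\ref{lem:int}, which describe the cheapest way for a small color to grow. We may assume $\eps\le1/10$. Choose their parameter $m$ so that $Im^2/4=1/2-3\eps$; then $I/m=\kappa/\sqrt{1-6\eps}$. By part (a) and Lemma~\ref{lem:psi}, there is a constant $R$ such that, once $M_t\ge R\sigma$, the process ends within $\eps/\sigma$ rounds w.h.p.

Let $t_R$ be the first round with $M_t\ge R\sigma$, and set $t_1=\lceil\eps/\sigma\rceil$ and $T=\lceil I/(m\sigma)\rceil$. We show that $t_R\le t_1+T$ with probability $1-o(1)$. This gives $\sigma\tau\le\kappa/\sqrt{1-6\eps}+2\eps+o(1)$, which suffices because $\eps$ is arbitrary.

\emph{The term $\gamma_t$ is negligible.} We have $\E[\gamma_{t+1}\mid\F_t]\le(1+M_t)^2\gamma_t+1/n$. So
\[
(1+R\sigma)^{-2t}\gamma_t+(t_1+T-t)/n
\]
is a nonnegative supermartingale up to round $\min\{t_R,t_1+T\}$. Its initial value is $o(\sigma)$, since $\gamma_0\le x_1$. By the maximal inequality, with probability $1-o(1)$ we have $\gamma_t=o(\sigma)$ uniformly up to that round.

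\emph{There are many candidates.} Let $X_*=\beta\eps$, with $\beta$ from Lemma~\ref{lem:voter}. By that lemma, w.h.p.\ either $t_R\le t_1$, or in round $t_1$ there is a set $J$ of $j=\lceil n^{1/2-2\eps}\rceil$ colors with densities in $[X_*\sigma,R\sigma]$. We condition on the second case, count rounds from $t_1$, and write $X_{i,u}=x_{i,u}/\sigma$.

\emph{One candidate grows fast.} Apply Lemma~\ref{lem:lucky} with $w_{i,u}=1$ and $b_{i,u}=\sigma f(X_{i,u})$. We set both to zero from the first round $u_i$ in which $X_{i,u}\notin[X_*/2,R]$, or in which the cost would exceed $(1/2-5\eps/2)\log n$. The hypotheses hold for every $\alpha\le\eps$, with $B$ independent of $\alpha$.

Let $i$ satisfy~\eqref{eq:lucky}, and suppose that $M_u<R\sigma$ for all $u\le T$. For $u<\min\{u_i,T\}$ and $X=X_{i,u}$,
\[
p_{i,u}-x_{i,u}=\sigma^2(X^2+o(1)),\qquad b_{i,u}\nu_{i,u}=\sigma^2(Xf(X)+o(1)),
\]
and the round costs $(1+o(1))\frac12Xf(X)^2\,\sigma\log n$. Since $G=X^2+Xf$ and $\omega\le\sigma$, for $t\le\min\{u_i,T\}$ we get
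\[
\Big|X_{i,t}-X_{i,0}-\sigma\sum_{u<t}G(X_{i,u})\Big|\le\alpha+o(1).
\]
Let $Z$ solve $Z'=G(Z)$ with $Z(0)=X_{i,0}$. By Lemma~\ref{lem:int}, $Z$ increases to $R+1$ at some time $\theta<I/m$, and $\int_0^\theta\frac12Zf(Z)^2\le1/2-3\eps$. Both $G$ and $Xf^2$ are Lipschitz on $[X_*/2,R+1]$. So, for $t\le\min\{u_i,\theta/\sigma\}$, Gronwall's inequality gives $|X_{i,t}-Z(\sigma t)|\le C\alpha+o(1)$, and the cost so far is at most $(1/2-3\eps+C\alpha+o(1))\log n$. Here $C$ does not depend on $\alpha$.

If $\alpha$ is small enough, neither the lower limit $X_*/2$ nor the limit on the cost is reached in this period. Hence $X_{i,t}$ exceeds $R$ by round $\lfloor\theta/\sigma\rfloor\le T$, a contradiction. \qed

\section{Lower bounds}\label{sec:lb}

We first match each part of Theorem~\ref{thm:ub}. We then show that the bias in Theorem~\ref{thm:winner} is optimal.

\subsection{Lower bound on the convergence time}

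\begin{theorem}\label{thm:lb}
The following hold.
\begin{enumerate}
\item[(a)] From every configuration, $\tau=\Omega(\Psi+L)$ w.h.p.
\item[(b)] If $c_1\ge100\sqrt{n\log n}$, then $\tau\ge(1-O(\delta))\Psi-1$ w.h.p.
\item[(c)] Fix $\eps>0$. If $c_1=o(\sqrt{n\log n})$, then $\tau\ge(\kappa-\eps)\sqrt{n/\log n}$ w.h.p.
\end{enumerate}
\end{theorem}

In a configuration that is as balanced as possible, each term of $\Psi$ is at least $\log(1+1/(4k\sigma))$. So part (a) shows that Corollary~\ref{cor:k} is tight for every $k$.

\begin{proof}[Proof of (a) and (b)]
Start the barrier above all colors, at $y_0=x_1+3\sigma$, and assume $\mathcal E$. By~\eqref{eq:below}, all colors stay below it. Hence $\gamma_t<y_t$ for all $t$, and $y_\tau>1$. Summing the inequality $1/y_t-1/y_{t+1}\le1-\gamma_t/y_t$ from~\eqref{eq:ratio} gives
\begin{equation}\label{eq:lbsum}
\tau+1\ge\frac1{y_0}+\sum_i\sum_{t<\tau}\frac{x_{i,t}^2}{y_t}.
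\end{equation}

Let $\rho_i=(x_i-2\sigma)_+/y_0$ and $\varphi(\rho)=-\log(1-\rho)-\rho$. Consider a losing color $i$ with $\rho_i>0$, and let $A_t=\sum_{u<t}x_{i,u}$. By~\eqref{eq:above} and~\eqref{eq:ratio},
\[
x_{i,t}/y_t\ge1-(1-\rho_i)e^{A_t}.
\]
Since $x_{i,\tau}=0$, we have $A_\tau\ge A^*:=-\log(1-\rho_i)$. Comparing a left Riemann sum with the integral of a nonincreasing function,
\[
\sum_{t<\tau}\frac{x_{i,t}^2}{y_t}\ge\sum_{t<\tau}(A_{t+1}-A_t)\big(1-(1-\rho_i)e^{A_t}\big)_+\ge\int_0^{A^*}\big(1-(1-\rho_i)e^A\big)\,dA=\varphi(\rho_i).
\]
Only one color wins, and $\varphi(\rho_1)$ is the largest of these terms. So~\eqref{eq:lbsum} gives $\tau+1\ge\sum_{i\ge2}(x_i/y_0+\varphi(\rho_i))$.

To compare this with $\Psi$, let $q_i=x_i/(x_1+\sigma)$, so that $\psi(x_i)=q_i+\varphi(q_i)$. We have $q_i-x_i/y_0\le2q_ig(x_i)$. Also, $0\le q_i-\rho_i\le4\sigma/(x_1+\sigma)$ and $\varphi'(q)=q/(1-q)$, so $\varphi(q_i)-\varphi(\rho_i)\le4q_ig(x_i)$. Therefore
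\begin{equation}\label{eq:lbpsi}
\tau+1\ge\Psi-6\sum_{i\ge2}q_ig(x_i).
\end{equation}
If $x_1\ge100\sigma$, then Lemma~\ref{lem:psi} and $q_i\le\min\{1,\psi(x_i)\}$ give $q_ig(x_i)=O(\delta)\psi(x_i)$. This proves (b). In general, $g\le1$ and $\sum_iq_i\le3/y_0\le3(\tau+1)$ by~\eqref{eq:lbsum}. So~\eqref{eq:lbpsi} gives $\Psi\le19(\tau+1)\le38\tau$.

It remains to show that $\tau=\Omega(L)$. Let $z_t=1-M_t$. Since $\gamma_t\ge x_{i,t}^2$, every color satisfies $1-p_{i,t}\ge(1-x_{i,t})^2\ge z_t^2$. If $z_t\ge n^{-1/4}$, the Chernoff bound gives $z_{t+1}\ge z_t^2/2$ except with probability $ne^{-\sqrt n/8}$. So w.h.p.\ $z_t/2\ge(z_0/2)^{2^t}$ as long as the right side is at least $n^{-1/4}$. Hence $\tau\ge\log_2\frac{\log n}{4\log(2/z_0)}$. Together with $\tau\ge1$, this proves (a).
\end{proof}

\begin{proof}[Proof of (c)]
Use Lemma~\ref{lem:int} with $m=\sqrt{2/I}$, and let $F(X)=\int_0^Xf$. Then $F$ is concave and increasing, $F(\infty)=3/2$, and $m^3\kappa/2=1$. Fix $R$ such that $F(R)>3/2-m^3\eps/4$. Take the blocks of level $\max\{x_1,\sigma/\log n\}$, and add color $1$ as one more block. There are at most $n^{1/2+o(1)}$ blocks, each of initial density $o(\sigma)$.

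Fix a block $S$ and let $X_t=x_{S,t}/\sigma$. Suppose that $0<X_t<R$, and write $X=X_t$, $x=x_{S,t}$ and $b=\sigma f(X)$. Since $X\ge1/(n\sigma)$ and $f(X)\le\sqrt{m^3/X}$, we have $b=o(1)$. By concavity, $n^{F(X_{t+1})-F(X)}\le e^{bn(x_{S,t+1}-x)}$. Using $p_{S,t}\le x(1+x)$, we obtain
\begin{align*}
\log\E\big[n^{F(X_{t+1})-F(X)}\,\big|\,\F_t\big]&\le nx(1+x)(e^b-1)-bnx\\
&\le(1+o(1))\big(X^2f(X)+\tfrac12Xf(X)^2\big)\sigma\log n=(1+o(1))\frac{m^3}2\,\sigma\log n.
\end{align*}
The same bound is trivial if $X_t=0$. By the maximal inequality and a union bound, some block reaches density $R\sigma$ within $(\kappa-\eps)/\sigma$ rounds with probability at most
\[
n^{1/2-F(R)+m^3(\kappa-\eps)/2+o(1)}\le n^{-m^3\eps/4+o(1)}.
\]
Consensus cannot occur before some block reaches that density.
\end{proof}

\subsection{On the initial bias}

\begin{theorem}\label{thm:bias}
Fix $0<\eps<1$, and let $k\to\infty$ with $k\le\sqrt n/\log n$. There are $k$-color configurations with $\lambda=(1-o(1))k$ and $s\ge(1-\eps)\sqrt{n\log k}$ from which the plurality color wins with probability $o(1)$.
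\end{theorem}

For larger $k$, we can use $\lfloor\sqrt n/\log n\rfloor$ colors and leave the others empty. So the threshold $\sqrt{n\log\min\{k,\sqrt n\}}$ is sharp for every growing $k$. In the proof, we show that many colors overtake the plurality color and then use the following monotonicity.

\begin{lemma}[larger colors win more often]\label{lem:rank}
In any configuration, if color $i$ is at least as large as color $l$, then $i$ is at least as likely to win as $l$.
\end{lemma}
\begin{proof}
For a configuration $\mathbf a$, not necessarily sorted, let $D_t(\mathbf a)=\Prb_{\mathbf a}(x_{i,t}=1)-\Prb_{\mathbf a}(x_{l,t}=1)$. It changes sign when $a_i$ and $a_l$ are swapped. We show by induction on $t$ that $D_t(\mathbf a)\ge0$ if $a_i\ge a_l$. The case $t=0$ is clear. For the step, note that $p_i\ge p_l$. So a next configuration $\mathbf a'$ with $a_i'>a_l'$ is at least as likely as its swap, and each such pair contributes a nonnegative amount to $D_{t+1}(\mathbf a)$. Now let $t\to\infty$.
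\end{proof}

\paragraph{Proof of Theorem~\ref{thm:bias}.}
Let $\omega=\sqrt{(\log k)/n}$, which is $o(1/k)$. Give $\lceil(1-\eps)n\omega\rceil$ nodes to color $1$. Divide the other nodes as evenly as possible among all $k$ colors, with color $1$ receiving a largest share. Start the barrier at $y_0=x_1+3\omega$.

By Lemma~\ref{lem:noise}, with probability $1-o(1)$ we have $\sup_t|N_{i,t}|\le2\omega$ for all $i$, and $\sup_t|N_{1,t}|\le\eps\omega/4$. Assume this. Then all colors stay below the barrier, so $\gamma_t<y_t$, and Lemma~\ref{lem:barrier} gives
\begin{equation}\label{eq:exact}
y_t-x_{i,t}=\Pi_{i,t}(y_0-x_i-N_{i,t}),\qquad\omega\le y_0-x_i-N_{i,t}\le6\omega.
\end{equation}

Let $\alpha=\eps/16$, fix an integer $A$ with $e^{-2A}\le\alpha$, and let $T=Ak$. Suppose that $t<T$ and $\Pi_{i,t}\le e^{2A}$ for all $i$. By~\eqref{eq:exact}, all densities in round $t$ are within $O(\omega)$ of $y_t$. Their average is $1/k$, so $x_{i,t}$, $y_t$, $\gamma_t$ and $\nu_{i,t}$ all equal $(1+o(1))/k$, and $h_t=o(1/k)$. By induction, these estimates hold for all $t<T$. Hence, uniformly in $i$,
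\[
\Pi_{i,T}=(1+o(1))e^A,\qquad V_{i,T}=\frac{1-e^{-2A}}2+o(1)\ge\frac12-\alpha.
\]

Take $r=\lceil\log k\rceil$ disjoint subsets of $\{2,\dots,k\}$, each of size $j=\lfloor(k-1)/r\rfloor$. Since $\log j\sim\log k$ and $rj^{-c}=o(1)$, \eqref{eq:lucky2} shows that, with probability $1-o(1)$, each subset contains a color $i$ with $N_{i,T}\ge(1-\eps/2)\omega$. Such a color satisfies
\[
y_0-x_i-N_{i,T}\le(3-\eps/2)\omega+2/n,\qquad\text{whereas}\qquad y_0-x_1-N_{1,T}\ge(3-\eps/4)\omega.
\]
By~\eqref{eq:exact}, $x_{i,T}>x_{1,T}$. So at least $r$ colors are larger than color $1$ in round $T$. By Lemma~\ref{lem:rank}, color $1$ then wins with probability at most $1/(r+1)$. \qed

\section{Open Questions}\label{sec:open}

We have determined the order of $\tau$ for all configurations, but not its leading constant when $c_1=\Theta(\sqrt{n\log n})$ or $c_1=n^{1-o(1)}$. In the first range, we expect the constant to depend on the whole profile of color sizes. Similarly, our bias threshold is sharp in the worst case, and it would be interesting to find the winning probability of each individual configuration.

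Another question is whether the logarithmic gaps for the $h$-plurality dynamics~\cite{DRSSV26} can be closed in the same way. Our barrier relies on the identity~\eqref{eq:identity}, and we do not know a substitute for it when $h>3$.

\appendix
\section{Useful Bounds}

\begin{theorem}[Freedman~\cite{Fre75}]\label{thm:freedman}
Let $N$ be a martingale with $N_0=0$ whose increments are at most $D$ in absolute value and whose conditional variances always sum to at most $v$. Then $\Prb(\sup_tN_t\ge d)\le\exp\big(-d^2/(2v+2Dd/3)\big)$ for every $d>0$.
\end{theorem}

\begin{theorem}[{Shimizu and Shiraga~\cite[Theorem 2.1]{SS25}}]\label{thm:ss}
There is a constant $C$ such that, from any configuration with $\gamma_0\ge C(\log n)/\sqrt n$, the 3-majority dynamics reaches consensus within $O((\log n)/\gamma_0)$ rounds w.h.p.
\end{theorem}

A vector \emph{majorizes} another with the same sum if, for every $r$, its $r$ largest entries have at least as large a sum. A function is \emph{Schur-convex} if it is nondecreasing in this order.

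\begin{theorem}[multinomial vectors]\label{thm:multi}
Let $\mathbf Y$ be multinomial with $n$ trials and probability vector $\mathbf p$.
\begin{enumerate}
\item[(i)] If $\phi$ is Schur-convex, then so is $\mathbf p\mapsto\E\phi(\mathbf Y)$ \textup{(\cite{Rin73}; see also~\cite[Chapter 11]{MOA})}.
\item[(ii)] If $f_1,f_2$ are nondecreasing and $i\ne l$, then $\E[f_1(Y_i)f_2(Y_l)]\le\E f_1(Y_i)\,\E f_2(Y_l)$ \textup{\cite{DR98}}.
\end{enumerate}
\end{theorem}

\begin{lemma}[the cheapest path]\label{lem:int}
For $m>0$, let $G(X)=\sqrt{X^4+m^3X}$ and $f(X)=G(X)/X-X$. Then $f$ is positive and decreasing on $(0,\infty)$, it satisfies $X^2f+\frac12Xf^2=m^3/2$, and
\[
\int_0^\infty\frac{dX}G=\frac Im,\qquad\int_0^\infty f\,dX=\frac34Im^2,\qquad\int_0^\infty\frac{Xf^2}{2G}\,dX=\frac14Im^2.
\]
\end{lemma}
\begin{proof}
We have $f=m^3/(X^2+G)$, and squaring $G=X^2+Xf$ gives the identity. The substitution $X=mY$ evaluates the first integral and shows that the second is proportional to $m^2$. The derivative of the second with respect to $m$ is $\frac32m^2\int_0^\infty dX/G=\frac32Im$, which determines it. The third follows from $\frac12Xf^2=fG-m^3/2$.
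\end{proof}

\end{document}
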